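\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\coi}{\mathrm{coi}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\inn}{\mathrm{Inn}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Outer Automorphism Groups of Ordered Permutation Groups of Given Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A(S)$ denote the automorphism group of a doubly homogeneous chain $S$. We
prove in ZFC that, for every uncountable cardinal $\lambda$, the groups
$\out(A(S))$ with $|S|=\lambda$ are precisely the groups of cardinality at most
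$\lambda$. Moreover, the order of $\out(A(S))$ never exceeds the Suslin number
of $S$.
\end{abstract}

\section{Introduction}

For a chain $(S,\le)$, let $A(S)$ be its automorphism group. Ordered pointwise,
this is a lattice-ordered group ($\ell$-group). An infinite chain $S$ is
\emph{doubly homogeneous} if $A(S)$ is transitive on the pairs $x<y$ in $S$.
Such chains are central to the theory of $\ell$-groups because of Holland's
embedding theorem \cite{H1}; see \cite{G,BDG} for background. This paper is
about the relation between the size of $S$ and the group
$\out(A(S))=\aut(A(S))/\inn(A(S))$.

It is classical that $\out(A(\mathbb{Q}))\cong\Z_2$, and Holland \cite{H2} found
a doubly homogeneous chain for which one obtains the four-group $V_4$. Droste
and Shelah \cite{DS} proved that every group $G$ occurs. Their chain can have
any regular uncountable cardinality $\lambda\ge|G|$, and $A(S)$ can be made to
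contain a given $\ell$-group $H$ with $|H|<\lambda$. They also remark, without
details, that singular $\lambda>|G|$ can be reached by a L\"owenheim-Skolem
argument. Their theorem was used to realize all groups as outer automorphism
groups of simple groups (Droste, Giraudet and G\"obel \cite{DGG}) and of simple
$\ell$-groups (Giraudet and Truss \cite{GT}).

These results do not say which groups occur for chains of a given size
$\lambda$. Automorphisms of $A(S)$ come from monotone maps of the Dedekind
completion of $S$, so $|\out(A(S))|\le2^\lambda$; we know of no earlier bound
by $\lambda$ itself. We answer the question for all $\lambda$:

\begin{theorem}\label{main}
For an uncountable cardinal $\lambda$, a group $G$ and an $\ell$-group $H$, the
following are equivalent:
\begin{enumerate}
\item some doubly homogeneous chain $S$ of cardinality $\lambda$ satisfies
  $\out(A(S))\cong G$ and admits an $\ell$-embedding of $H$ into $A(S)$;
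\item $|G|\le\lambda$, and $H$ $\ell$-embeds into $A(C)$ for some chain $C$ with
  $|C|\le\lambda$.
\end{enumerate}
\end{theorem}

By Holland's theorem (\cite{H1}, see \cite[Proposition 4.4]{DS}), the condition
on $H$ holds whenever $|H|\le\lambda$. It also holds for some $\ell$-groups of
size $2^\lambda$, such as $\Z^\lambda$. The only countable doubly homogeneous
chain is $\mathbb{Q}$, so for $G\not\cong\Z_2$ the least size of a chain
realizing $G$ is exactly $\max\{|G|,\aleph_1\}$.

We prove both implications in sharper forms. The \emph{Suslin number} $c(S)$ is
the supremum of the sizes of families of pairwise disjoint open intervals of
$S$. The \emph{character} of a point $x$ is the pair $(\cof(x),\coi(x))$ formed
by the cofinality of $\{y:y<x\}$ and the coinitiality of $\{y:y>x\}$.

\begin{theorem}\label{bound}
Let $S$ be a doubly homogeneous chain.
\begin{itemize}
\item[(a)] $|\out(A(S))|\le c(S)\le|S|$.
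\item[(b)] If the points of $S$ have character $(\aleph_0,\aleph_0)$ or
  $(|S|,|S|)$, then $\out(A(S))$ embeds into $V_4$.
\end{itemize}
\end{theorem}

The obstruction for countable character is known (cf.\ \cite[Section 2]{DS}).
The second case of (b) includes the $\alpha$-sets, for which McCleary
\cite{Mc1} showed that all $\ell$-automorphisms of $A(S)$ are inner. It turns
out that no other character restricts the group. We can also prescribe the
\emph{sign} of each outer automorphism, which is $1$ or $-1$ according as it
preserves or reverses the lattice order of $A(S)$. In \cite{DS} all signs are
$1$.

\begin{theorem}\label{existence}
Let $\lambda$ be an uncountable cardinal, $G$ a group and $C$ a chain with
$|G|,|C|\le\lambda$, and $\eps:G\to\{1,-1\}$ a homomorphism. Let
$\mu,\nu\le\lambda$ be infinite regular cardinals such that $(\mu,\nu)$ is
neither $(\aleph_0,\aleph_0)$ nor $(\lambda,\lambda)$. Then there are
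$2^\lambda$ doubly homogeneous chains $S$ of cardinality $\lambda$ and countable
coterminality, with pairwise non-isomorphic groups $A(S)$, such that:
\begin{enumerate}
\item $\out(A(S))\cong G$, by an isomorphism carrying the sign to $\eps$;
\item the points of $S$ have character $(\mu,\nu)$;
\item $A(C)$ $\ell$-embeds into $A(S)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{bound} is proved in Section~\ref{sec2}. The key is a dichotomy: an
orbit of $A(S)$ in the completion of $S$ is fixed either by all outer
automorphisms of sign $1$ or only by the identity. For
Theorem~\ref{existence} we take from \cite{DS} the idea of coding the
multiplication of $G$ by stationary sets along a tree of increasing and
decreasing sequences. In place of the transfinite tower of chains used there,
we obtain homogeneity from a single lexicographic construction
(Section~\ref{sec3}), which puts no restriction on cardinalities. The coding is
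carried out in Section~\ref{sec4}.

\section{Bounds for outer automorphism groups}\label{sec2}

In this section we prove Theorem~\ref{bound}. We begin with some terminology.

Maps act on the right. A \emph{monotone bijection} is an isomorphism or
anti-isomorphism of chains. A \emph{line} is a non-empty, dense,
Dedekind-complete chain without endpoints. The completion $\ov S$ of a doubly
homogeneous chain is a line. An \emph{interval} of a line is non-empty and open
unless written with square brackets. It is \emph{short} if it has countable
coterminality, that is, a countable subset unbounded in it in both directions.

Each point $x$ of a line has a left and a right \emph{side}, of \emph{length}
$\cof(x)$ and $\coi(x)$, respectively. We call $x$ \emph{asymmetric} if these
lengths differ. A side is \emph{long} if its length is uncountable. A
\emph{ladder} for a side of length $\kappa$ is a strictly monotone continuous
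sequence $(x_\alpha)_{\alpha<\kappa}$ converging to $x$ from that side. By the
usual interleaving argument, two ladders for a long side agree on a closed
unbounded subset (club) of $\kappa$.

\begin{definition}
A subset $F$ of a line $L$ is \emph{tame} if $L\setminus F$ is a union of
pairwise disjoint short intervals.
\end{definition}

Such a set is closed, and by completeness the intervals in question are the
convex components of $L\setminus F$.

\begin{lemma}\label{tame}
Let $L$ be a line.
\begin{itemize}
\item[(a)] If $F$ is tame and $x\in F$, each long side of $x$ has a ladder
  in $F$.
\item[(b)] The intersection of two tame sets is tame.
\item[(c)] The set of fixed points of any $f\in A(L)$ is tame.
\item[(d)] Each $x\in L$ belongs to a nowhere dense tame set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) No component of $L\setminus F$ ends at $x$ on this side, so the closed set
$F$ accumulates at $x$ from this side.

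(b) Let $F,F'$ be tame, and suppose a component $I$ of $L\setminus(F\cap F')$
has uncountable cofinality. Then $F\cap I$ is cofinal in $I$, since otherwise a
component of $L\setminus F$ would be a final segment of $I$. The same holds for
$F'$. The supremum of an increasing $\omega$-sequence in $I$ alternating between
$F$ and $F'$ lies in $I\cap F\cap F'$, a contradiction. Coinitiality is dual.

(c) If $y^f\ne y$, the component containing $y$ is the convex hull of
$\{y^{f^n}:n\in\Z\}$.

(d) Remove from $L$ a maximal disjoint family of short intervals not
containing $x$.
\end{proof}

The first assertion of the next lemma is a standard counting argument.

\begin{lemma}\label{count}
Let $L$ be a line and $D\subseteq L$ infinite. At most $|D|$ asymmetric points
are limits of $D$ from both sides. Consequently, a closed nowhere dense subset
of $L$ contains at most $c(L)$ asymmetric points of $L$.
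\end{lemma}

\begin{proof}
Write $D=\{d_\beta:\beta<|D|\}$ and $D_\alpha=\{d_\beta:\beta<\alpha\}$. Let $x$
be asymmetric and a limit of $D$ from both sides. Take the least
$\alpha\le|D|$ such that $D_\alpha$ accumulates at $x$. Then $\alpha$ is a limit
ordinal, and any side from which $D_\alpha$ accumulates at $x$ has length
$\cof(\alpha)$. So there is only one such side, say the left one. For $d\in D$
sufficiently close to $x$ on the right, $x=\sup\{y\in D_\alpha:y<d\}$. Thus $x$
is determined by $\alpha$, $d$ and the side.

If $F$ is closed and nowhere dense, choose an infinite $D$ of size at most
$c(L)$ containing all endpoints of components of $L\setminus F$. Every point of
$F\setminus D$ is a limit of $D$ from both sides.
\end{proof}

We use the following reconstruction theorem; see McCleary \cite{Mc2} and, for a
more general form and its history, McCleary and Rubin \cite{MR}.

\begin{proposition}[{\cite[Theorem 1]{MR}}]\label{recon}
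If $S$ and $S'$ are doubly homogeneous chains, every group isomorphism
$A(S)\to A(S')$ is conjugation by a unique monotone bijection
$\ov S\to\ov{S'}$.
\end{proposition}

\paragraph{General assumption.}
For the rest of this section, $S$ is doubly homogeneous, $L=\ov S$ and
$A=A(S)\subseteq A(L)$. Let $N$ be the normalizer of $A$ in the group of
monotone bijections of $L$, and put $N^+=N\cap A(L)$ and $\Gamma=N^+/A$.

\medskip
By Proposition~\ref{recon}, $\out(A)\cong N/A$, and $\Gamma$ is the kernel of
the sign. An \emph{orbit} will mean an orbit $x^A$ of $A$ in $L$. The group $N$
permutes the orbits, $S$ is one of them, and its stabilizer in $N^+$ is $A$. An
order-isomorphism between subsets of $L$ is an \emph{$S$-isomorphism} if both it
and its inverse take points of $S$ to points of $S$. We need some familiar
patching arguments (cf.\ \cite{G}).

\begin{lemma}\label{patch}\leavevmode
\begin{itemize}
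\item[(a)] Any two short intervals of $L$ are $S$-isomorphic.
\item[(b)] Any two points of $L\setminus S$ of character $(\aleph_0,\aleph_0)$
  lie in the same orbit.
\item[(c)] If $a<b$, $a'<b'$, $a'\in a^A$ and $b'\in b^A$, then $[a,b]$ and
  $[a',b']$ are $S$-isomorphic.
\item[(d)] If $g\in A(L)$ and $F$ is a tame set with
  $F\cap S=F^g\cap S=\emptyset$, then $g$ agrees on $F$ with an element of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Subdivide both intervals by $\Z$-sequences from $S$ and apply double
homogeneity to the pieces.

(b) Choose a short interval containing both points. Each of the points divides
it into two short intervals. Apply (a) to these, and use the identity outside.

(c) Let $f,g\in A$ with $a^f=a'$ and $b^g=b'$. Choose $u<v$ in $S\cap(a,b)$ so
close to $a$ and $b$ that $u^f<v^g$. Use $f$ on $[a,u]$, $g$ on $[v,b]$, and
double homogeneity on $[u,v]$.

(d) On each component $I$ of $L\setminus F$, replace $g$ by an $S$-isomorphism
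$I\to I^g$ given by (a).
\end{proof}

Call $x\in L$ \emph{moved} if $x^g\notin x^A$ for some $g\in N^+$. The set of
moved points is invariant under $N$. Here is the dichotomy mentioned in the
introduction.

\begin{proposition}\label{free}
If $x$ is moved, then $x^f\notin x^A$ for every $f\in N^+\setminus A$.
\end{proposition}

\begin{proof}
Suppose $f\in N^+\setminus A$ and $x^f\in x^A$. After multiplying $f$ by an
element of $A$ we have $x^f=x$. The fixed point set $F$ of $f$ is tame and
contains $x$. Let $g\in N^+$. The set $F^g$ consists of the fixed points of
$g^{-1}fg\in N^+\setminus A$. This map takes $S$ to a different orbit, so it
fixes no point of $S$. Hence $F^g\cap S=\emptyset$, and likewise
$F\cap S=\emptyset$. By Lemma~\ref{patch}(d), $x^g\in x^A$. As $g$ was
arbitrary, $x$ is not moved.
\end{proof}

\begin{lemma}\label{asym}
Assume $|\Gamma|>2$. Every tame set which contains a moved point contains a
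moved asymmetric point.
\end{lemma}

\begin{proof}
Let $F$ be a counterexample. Choose a moved point $x\in F$ of character
$(\kappa,\kappa)$ with $\kappa$ minimal. By Proposition~\ref{free}, $x^A$ has
at least three images under $\Gamma$, hence at least two different from $S$.
Replacing $x$ and $F$ by their images under an element of $N^+$, we may assume
that, for some $g\in N^+$, the points $x$ and $x^g$ lie outside $S$ and in
different orbits. By Lemma~\ref{patch}(b), $\kappa$ is uncountable.

Take a ladder $(x_\alpha)_{\alpha<\kappa}$ in $F$ for the left side of $x$.
Passing to the terms of limit index, we may assume $\cof(x_\alpha)<\kappa$ for
all $\alpha$. By the choice of $F$ and $\kappa$, no $x_\alpha$ is moved. So
$(-\infty,x_0]$ is $S$-isomorphic to $(-\infty,x_0^g]$, and by
Lemma~\ref{patch}(c) each $[x_\alpha,x_{\alpha+1}]$ is $S$-isomorphic to
$[x_\alpha^g,x_{\alpha+1}^g]$. Since the ladder is continuous, these maps
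combine to an $S$-isomorphism $(-\infty,x)\to(-\infty,x^g)$. In the same way we
obtain an $S$-isomorphism $(x,\infty)\to(x^g,\infty)$. Thus $x^g\in x^A$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
(a) Clearly $\aleph_0\le c(L)=c(S)\le|S|$, so we may assume that $\Gamma$ is
infinite. Fix $x\in S$, a moved point, and a nowhere dense tame set $F$
containing $x$. Let $Y$ be the set of asymmetric points of $L$ lying in $F$. By
Lemma~\ref{count}, $|Y|\le c(S)$.

Suppose $F$ misses both $S^g$ and $S^h$, where $g,h\in N^+$. Then $F^{g^{-1}}$
and its image $F^{h^{-1}}$ under $gh^{-1}$ both miss $S$. By
Lemma~\ref{patch}(d), $x^{g^{-1}}$ and $x^{h^{-1}}$ lie in the same orbit. This
means $S^{g^{-1}}=S^{h^{-1}}$, so $gA=hA$.

It follows that every element of $\Gamma$, with at most one exception, has a
representative $g$ with $x^g\in F$. The set $F\cap F^{g^{-1}}$ is then tame and
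contains $x$. By Lemma~\ref{asym} it contains a moved asymmetric point $y$. We
have $(y,y^g)\in Y\times Y$, and by Proposition~\ref{free} this pair determines
$gA$. Therefore $|\out(A)|=|\Gamma|\le|Y|^2+1\le c(S)$.

(b) If $S$ has at most two images under $N$, then the action on these images,
together with the sign, embeds $N/A$ into $V_4$. So suppose there are at least
three. Then we can choose $g\in N^+\setminus A$, and a point $x$ in an image of
$S$ different from $S$ and $S^{g^{-1}}$. Now $x$ is moved, so $x$ and $x^g$ lie
in different orbits, and both lie outside $S$. For countable character this
contradicts Lemma~\ref{patch}(b).

Let the character be $(\lambda,\lambda)$, where $\lambda=|S|>\aleph_0$, and write
$S\cup S^{g^{-1}}=\{z_\alpha:\alpha<\lambda\}$. We cover this set recursively by
pairwise disjoint short intervals not containing $x$, adding at most one at each
step. Suppose $z_\alpha$ is not yet covered at step $\alpha$. Fewer than
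$\lambda$ short intervals have been chosen, and both sides of $z_\alpha$ have
length $\lambda$. So their union is bounded away from $z_\alpha$, and we can add
a suitable interval around $z_\alpha$. The points left uncovered at the end form
a tame set $F$ with $x\in F$ and $F\cap S=F^g\cap S=\emptyset$.
Lemma~\ref{patch}(d) gives $x^g\in x^A$, a contradiction.
\end{proof}

\section{Isomorphisms between coloured intervals}\label{sec3}

We now show how to place an arbitrary pattern of coloured cuts inside a line all
of whose short intervals look alike.

Let $W$ be a non-empty chain without endpoints and of countable coterminality. A
\emph{cut} of a chain is a non-empty proper initial segment. It \emph{splits} a
set if it contains some, but not all, of its elements. Let $K$ be the set of
cuts of $W$, ordered by inclusion. Order the disjoint union $W\cup K$ by putting
$w<k$ if $w\in k$, and $k<w$ otherwise. If $w\in W$ is immediately next to
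$k\in K$ in this order, we call $w$ a \emph{neighbour} of $k$.

\begin{definition}
The chain $L(W)$ consists of all infinite sequences $(w_0,w_1,\dots)$ from $W$
and all finite sequences $sk$, where $s\in W^{<\omega}$ and $k\in K$. It is
ordered lexicographically.
\end{definition}

Write $L=L(W)$. For $s\in W^{<\omega}$, the map $x\mapsto sx$ is an isomorphism
from $L$ onto a convex subset $L_s$. Put $K_n=\{sk:|s|<n,\ k\in K\}$.

\begin{lemma}\label{line}\leavevmode
\begin{itemize}
\item[(a)] $L$ is a line of countable coterminality, and each of its intervals
  contains some $L_s$. In particular, $L$ has a dense subset of size $|W|$.
\item[(b)] The infinite sequences have character $(\aleph_0,\aleph_0)$.
\item[(c)] Each map $k\mapsto sk$ from $K$ to $L$ preserves suprema and infima.
  If $k$ has a neighbour on one side, that side of $sk$ has countable length.
\item[(d)] Each $K_n$ is tame and nowhere dense, and $\bigcup_nK_n$ is dense.
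\end{itemize}
\end{lemma}

\begin{proof}
The sets $L_w$ ($w\in W$) are unbounded in both directions, so $L$ has no
endpoints and has countable coterminality. Let $x<y$ begin with $su$ and $sv$,
where $u<v$. If $u,v\in K$, take $w\in v\setminus u$; then $L_{sw}$ lies between
$x$ and $y$. If $u\in W$, then $L_{suw}$ does so for large $w$, and the case
$v\in W$ is dual.

For completeness, let $Y$ be a cut of $L$. For each $n$ it splits at most one
$L_s$ with $|s|=n$. If there is a longest such $s$, then
$k=\{w:L_{sw}\subseteq Y\}$ is a cut of $W$ and $sk=\sup Y$. Otherwise these $s$
are the initial segments of an infinite sequence $x$. The corresponding
intervals $L_s$ have intersection $\{x\}$, so $x=\sup Y$. This proves (a), and
the last observation also gives (b).

We have $sk=\sup\bigcup_{w\in k}L_{sw}=\inf\bigcup_{w\notin k}L_{sw}$, and each
$L_{sw}$ is short. This gives (c). Finally, $L\setminus K_n$ is the disjoint
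union of the $L_s$ with $|s|=n$, so (d) follows from (a).
\end{proof}

Now suppose that some cuts $k\in K$ have been given a colour. Give $sk$ the
colour of $k$, and leave all other points of $L$ uncoloured. A \emph{coloured
isomorphism} is an order-isomorphism which preserves each colour and takes
uncoloured points to uncoloured points. The following proof is an ordered
analogue of the back-and-forth method used in topology for homogeneous spaces of
first category (Ostrovsky, van Engelen, Medvedev; cf.\ \cite{Me}).

\begin{proposition}\label{short}
There is a coloured isomorphism between any two short intervals $I,J$ of $L(W)$.
\end{proposition}

\begin{proof}
By a \emph{matching} from $I$ to $J$ we mean a coloured isomorphism $F\to F'$
between tame subsets of the lines $I$ and $J$. The components of the complement
of a non-empty closed set correspond to its pairs of consecutive elements and to
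its least and greatest elements, where these exist. So any order-isomorphism
between closed sets $F\subseteq I$ and $F'\subseteq J$ pairs off the components
of $I\setminus F$ with those of $J\setminus F'$.

We claim that for each $n$ there is a matching with domain $F=K_n\cap I$. This
set is tame in $I$. Since $K_n$ is nowhere dense, there is an increasing
sequence $(a_i)_{i\in\Z}$ in $I\setminus K_n$, unbounded in $I$ in both
directions. Take such a sequence $(b_i)_{i\in\Z}$ in $J$ as well, and choose
$s_i$ with $L_{s_i}\subseteq(b_i,b_{i+1})$. Send $x\in F\cap[a_i,a_{i+1}]$ to
$s_ix$. This is a coloured isomorphism onto a set $F'$. Each
$F\cap[a_i,a_{i+1}]$ is closed and bounded in $L$, so $F'$ is closed in $J$. As
$x$ and $s_ix$ have the same character, and $J$ and the components of
$I\setminus F$ are short, the components of $J\setminus F'$ are short. This
proves the claim.

Given any matching, apply the claim to each pair of corresponding components. We
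obtain an extension to a matching whose domain contains $K_n\cap I$. By
symmetry, we can extend further so that the range contains $K_n\cap J$. Start
with the empty matching and do this for $n=1,2,\dots$. The union is a coloured
isomorphism between dense subsets of $I$ and $J$ containing all their coloured
points. Its extension to $I$ is as required.
\end{proof}

\section{Construction of the chains}\label{sec4}

In this section we prove Theorem~\ref{existence} by choosing $W$ and the
colouring suitably. We write $X^*$ for the reverse of a chain $X$. If $S$ is a
solution for $(\nu,\mu)$ and $C^*$, then $S^*$ is a solution for $(\mu,\nu)$ and
$C$. This allows the following

\paragraph{General assumption.}
Let $\lambda,G,C,\eps,\mu,\nu$ be as in Theorem~\ref{existence}, with
$\nu\le\mu$. Thus $\mu>\aleph_0$ and $\nu<\lambda$. Let $e$ be the identity of
$G$ and $G^+=\ker\eps$. If $G\ne G^+$, fix $\tau\in G\setminus G^+$.

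If $\lambda$ is regular, let $\Theta=\{\lambda\}$. Otherwise let $\Theta$ be a
set of $\cof(\lambda)$ uncountable regular cardinals cofinal in $\lambda$. Put
$\rho=\max\{\nu,|\Theta|\}^+\le\lambda$, and write $G^+$ as a union of non-empty
sets $G_\theta$ ($\theta\in\Theta$) with $|G_\theta|\le\theta$. Let
$E^\theta_\kappa=\{\alpha<\theta:\cof(\alpha)=\kappa\}$. The construction depends
on a \emph{parameter} $U=(U_\theta)_{\theta\in\Theta}$, where
$U_\theta\subseteq E^\theta_\omega$ and both $U_\theta$ and
$E^\theta_\omega\setminus U_\theta$ are stationary in $\theta$.

\subsubsection*{The coloured line}

We use \emph{sorts} $0$, $1$, $2_\theta$ ($\theta\in\Theta$) and $3$. A
\emph{colour} is a pair $(i,g)$, where $i$ is a sort and $g\in G$. Each sort $i$
has an uncountable regular cardinal $\mu_i$, a stationary set
$B_i\subseteq\mu_i$ and a list of at most $\mu_i$ \emph{labels}:
\[
\begin{array}{c|c|c|l}
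i&\mu_i&B_i&\text{labels}\\ \hline
0&\mu&E^\mu_\omega&(1,e)\\
1&\rho&E^\rho_\omega&(2_\theta,e)\text{ for }\theta\in\Theta;
  \text{ also }(3,\tau)\text{ if }G\ne G^+\\
2_\theta&\theta&U_\theta&(3,h)\text{ for }h\in G_\theta\\
3&\rho&E^\rho_\nu&(0,e)
\end{array}
\]
By Solovay's theorem \cite{So}, a stationary subset of an uncountable regular
cardinal $\kappa$ can be partitioned into $\kappa$ stationary sets. So for each
$i$ we can attach one label from row $i$ to each $\alpha\in B_i$, using every
label stationarily often. The ordinals in $\mu_i\setminus B_i$, among them $0$
and all successors, are unlabelled.

We define a tree of finite sequences of ordinals, called \emph{nodes}. The empty
sequence is an \emph{inner node} of colour $(0,e)$. An inner node $t$ of colour
$(i,g)$ has the successors $t\alpha$ ($\alpha<\mu_i$). If $\alpha$ has label
$(j,h)$ in row $i$, then $t\alpha$ is an inner node of colour $(j,hg)$.
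Otherwise $t\alpha$ is a \emph{leaf}. Reading $2_\theta$ as $2$ in exponents, we
see from the table by induction that
\begin{equation}\label{parity}
(-1)^{|t|}=(-1)^i\eps(g)\quad\text{if $t$ has colour $(i,g)$.}
\end{equation}

Let $T$ be the set of leaves, and $T_t\ne\emptyset$ the set of leaves equal to or
extending the node $t$. Order $T$ so that, for $\alpha<\beta$, we have
$T_{t\alpha}<T_{t\beta}$ if $|t|$ is even and $T_{t\alpha}>T_{t\beta}$ if $|t|$
is odd. Then $|T|=\lambda$, and the ordered sum $R=T+\nu^*$ has a least and a
greatest element.

Next, take a free group $\Phi$ of size at most $\lambda$ with an epimorphism
$\varphi\mapsto\bar\varphi$ onto $G$, and put $\eps(\varphi)=\eps(\bar\varphi)$.
The preimage $\Phi^+$ of $G^+$ is free, so it has a linear order invariant under
right multiplication. If $\Phi\ne\Phi^+$, pick $\delta\in\Phi\setminus\Phi^+$ and
extend the order by declaring $\Phi^+<\Phi^+\delta$, and $u\delta<v\delta$ if and
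only if $v<u$ (for $u,v\in\Phi^+$). Right multiplication by $w\in\Phi^+$
preserves this order, because $u\delta w=u(\delta w\delta^{-1})\delta$. Right
multiplication by $\delta$ reverses it, because $\delta^2\in\Phi^+$. So right
multiplication by $\psi\in\Phi$ is monotone, of sign $\eps(\psi)$.

Now let
\[
W=\Z\times\Phi\times(R+C),
\]
ordered lexicographically, except that the copy of $R+C$ with index
$(n,\varphi)$ is reversed when $\eps(\varphi)=-1$. This chain has size $\lambda$,
no endpoints and countable coterminality.

Fix an index $(n,\varphi)$, which we suppress in the notation. For a node $t$,
let $k_t$ be the cut of $W$ at the upper end of this copy of $T_t$ if
$(-1)^{|t|}\eps(\varphi)=1$, and at its lower end otherwise. Thus $k_\emptyset$
lies between $T$ and $\nu^*$. For an inner node $t$ of sort $i$, the following
facts are immediate from the ordering of $T$.
\begin{itemize}
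\item[(i)] The sequence $(k_{t\alpha})_{\alpha<\mu_i}$ is strictly monotone and
  continuous, with limit $k_t$. Its terms with $\alpha>0$ are exactly the cuts
  which split $T_t$ but no $T_{t\beta}$.
\item[(ii)] If $t\alpha$ is a leaf, it is a neighbour of $k_{t\alpha}$ on the
  side facing $k_t$.
\item[(iii)] On the side facing away from $k_t$, the cut $k_{t(\gamma+1)}$ has a
  neighbour, namely $t\gamma$ or $t\gamma0$.
\end{itemize}
By (i), different inner nodes give different cuts, and these cuts have no
neighbours. If $t$ has colour $(i,g)$, give $k_t$ the colour $(i,g\bar\varphi)$.
Do this for every index $(n,\varphi)$, and colour no other cuts. Let $L=L(W)$ be
the resulting coloured line. Let $P_g$ be the set of points of colour $(0,g)$,
and put
\[
S=P_e.
\]

Let $x=sk_t$ be a point of colour $(i,g)$. The points $x_\alpha=sk_{t\alpha}$
($\alpha<\mu_i$) form its \emph{standard ladder}, and the side from which they
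approach $x$ is its \emph{active side}. We say that this ladder and this side
have sort $i$. By (\ref{parity}), the active side is the left one if and only if
$(-1)^i\eps(g)=1$. The other side has length $\nu$ if $i=0$, and $\aleph_0$
otherwise.

For any ladder $(x_\alpha)$ converging to a point $x$, the $\alpha$-th
\emph{rung} is the side of $x_\alpha$ facing $x$. For the standard ladder of a
point of colour $(i,g)$ we have:
\begin{itemize}
\item[(iv)] If $\alpha$ has label $(j,h)$, then $x_\alpha$ has colour $(j,hg)$
  and the $\alpha$-th rung is its active side. If $\alpha$ is unlabelled, then
  $x_\alpha$ is uncoloured and the $\alpha$-th rung has countable length.
\end{itemize}

\begin{lemma}\label{homog}
$S$ is a doubly homogeneous chain of cardinality $\lambda$ and countable
coterminality, with $\ov S=L$. Its points have character $(\mu,\nu)$, and $A(C)$
$\ell$-embeds into $A(S)$.
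\end{lemma}

\begin{proof}
There are at most $\lambda$ coloured points, and each $L_s$ meets $S$. So $S$ is
dense in $L$, has size $\lambda$ and has countable coterminality. The active side
of a point of $S$ is the left one, which gives the character.

We show that any two points $x=sk_t$ and $x'=s'k_{t'}$ of $S$ have neighbourhoods
related by a coloured isomorphism taking $x$ to $x'$. The map $tu\mapsto t'u$ is
an order-isomorphism between the relevant copies of $T_t$ and $T_{t'}$, and by
(iv) it preserves the colours of the cuts splitting them. So it induces a
coloured isomorphism $(x_0,x)\to(x'_0,x')$.

On the right, it suffices by Proposition~\ref{short} to find, for each such $x$,
a ladder $(z_\xi)_{\xi<\nu}$ of uncoloured points with all intervals
$(z_{\xi+1},z_\xi)$ short. If $t=\emptyset$, use the cuts splitting $\nu^*$.
Otherwise $t=r\alpha$, where $r$ has sort $3$ and $\cof(\alpha)=\nu$. Choose a
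continuous increasing sequence $(\beta_\xi)_{\xi<\nu}$ cofinal in $\alpha$, with
$\beta_\xi$ a successor whenever $\xi$ is not a limit. No $\beta_\xi$ has
cofinality $\nu$, so none is labelled. By (ii)--(iv), the points
$z_\xi=sk_{r\beta_\xi}$ are as required.

Now let $x<y$ and $x'<y'$ in $S$. Restrict the local isomorphisms just found to
closed neighbourhoods $[a,b]$ of $x$ and $[c,d]$ of $y$ whose endpoints have
character $(\aleph_0,\aleph_0)$. Take them so small that they are disjoint and
have disjoint images. On each side three short intervals remain, and
Proposition~\ref{short} extends the two maps to a coloured automorphism of $L$.
Thus $S$ is doubly homogeneous.

Finally, let $A(C)$ act on one unreversed copy of $C$ in $W$, fixing the rest of
$W$. The induced action on cuts fixes all coloured cuts. It respects the lattice
operations, since $k^{f\vee g}=k^f\cup k^g$ for every cut $k$. Acting on the
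first entries of the sequences in $L$, we obtain an $\ell$-embedding of $A(C)$
into the $\ell$-group of coloured automorphisms of $L$, hence into $A(S)$.
\end{proof}

\subsubsection*{Recognizing the colours}

Since $C$ may have size $\lambda$, it could contain an imitation of the tree. We
exclude this by the choice of $U$, using two invariants.

For $B\subseteq\kappa$, let $[B]$ denote the pair consisting of $\kappa$ and the
class of $B$ modulo non-stationary subsets of $\kappa$. Consider a long side of a
point in any line, together with a ladder for it. Its \emph{support} is $[B]$,
where $B$ is the set of indices of long rungs. Its \emph{trace} is the set of
all supports which occur as the support of stationarily many rungs. Neither
depends on the ladder, and both are preserved by monotone bijections.

By (iv), an active side of sort $i$ has support $[B_i]$. Note that $[U_\theta]$
differs from $[B_i]$ for every sort $i\ne2_\theta$. All active sides of sort $1$
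have the same trace $\tr(U)$. It consists of the $[U_\theta]$
($\theta\in\Theta$), together with $[E^\rho_\nu]$ if $G\ne G^+$. By Solovay's
theorem there are $2^\theta$ choices for $[U_\theta]$. Hence $\tr(U)$ takes
$\prod_{\theta\in\Theta}2^\theta=2^\lambda$ values as $U$ varies.

Call a point $sk\in L$ \emph{external} if $k$ splits no copy of $R$. External
points are uncoloured. Let $W_0$ arise from $W$ by collapsing each copy of $R$ to
a point; this chain does not depend on $U$. The cuts splitting no copy of $R$
correspond to the cuts of $W_0$. This correspondence preserves suprema and
infima, and also the existence of neighbours, because $R$ has a least and a
greatest element. So Lemma~\ref{line}(c) yields:
\begin{itemize}
\item[(v)] Each long side of an external point $sk$ has a ladder of external
  points. The lengths, supports and traces of the sides of $sk$ are those of the
  corresponding point $k$ of $L(W_0)$.
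\end{itemize}

Call $U$ \emph{admissible} if $\tr(U)$ is not the trace of a side of an
asymmetric point of $L(W_0)$. By Lemmas~\ref{count} and \ref{line}(a), this
excludes at most $\lambda$ values of $\tr(U)$. \emph{From now on, $U$ is
admissible.}

\begin{lemma}\label{sides}
Let $\sigma$ be a long side of a non-external point of $L$, with stationarily
many long rungs. Then $\sigma$ is active, or it has a ladder which is a
subsequence of a proper initial segment of a standard ladder.
\end{lemma}

\begin{proof}
By Lemma~\ref{line}(b), the point has the form $sk$, where $k$ splits a copy of
$R$. A side which is approached by cuts splitting $\nu^*$ has a ladder all of
whose rungs are countable. Hence either $k=k_\emptyset$ and $\sigma$ is active,
or $k$ splits $T$.

Suppose $k$ splits $T_t$ for all nodes $t$ along an infinite branch. These convex
sets have empty intersection, so both sides of $sk$ have countable length, which
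is impossible. Thus $k=k_{t\alpha}$ with $\alpha>0$, by (i). The side facing
$sk_t$ is active or countable, by (iv). The other side is countable if $\alpha$
is a successor, by (iii). If $\alpha$ is a limit, it is approached by
$(sk_{t\beta})_{\beta<\alpha}$.
\end{proof}

\begin{lemma}\label{sorts}
Every monotone bijection $f$ of $L$ takes active sides of sort $0$ to active
sides of sort $0$.
\end{lemma}

\begin{proof}
First let $\sigma$ be the image of an active side of sort $1$. It has length
$\rho$ and trace $\tr(U)$, and it belongs to an asymmetric point. By (v) and
admissibility, this point is not external. By Lemma~\ref{sides}, $\sigma$ has a
ladder which is a subsequence of a standard ladder, and so its rungs are rungs of
that standard ladder. Some of them have support $[U_\theta]$, so they are active
of sort $2_\theta$. By the table, the standard ladder has sort $1$, hence length
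$\rho$. This rules out the second alternative of Lemma~\ref{sides}, and $\sigma$
is active of sort $1$.

Now let $\sigma$ be the image of an active side of sort $0$. It has length $\mu$,
and by the first part stationarily many of its rungs are active of sort $1$. By
(v) its point is not external, so Lemma~\ref{sides} applies again. Rungs of sort
$1$ occur only in standard ladders of sort $0$, which have length $\mu$. As
before, $\sigma$ is active of sort $0$.
\end{proof}

The next lemma adapts the argument of \cite[Lemma 2.3]{DS}.

\begin{lemma}\label{colours}
Each $P_g$ is invariant under $A(S)$.
\end{lemma}

\begin{proof}
Fix $f\in A(S)$. Say that $(i;g,g')$ \emph{occurs} if $f$ takes the active side
of some point of colour $(i,g)$ to the active side of a point of colour
$(i,g')$. In this case $f$ maps the first standard ladder to the second on a club
of indices. Every label $(j,h)$ in row $i$ is used on this club, so
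$(j;hg,hg')$ occurs, by (iv).

Let $x\in P_g$. By Lemma~\ref{sorts}, $x^f\in P_{g'}$ for some $g'$, and
$(0;g,g')$ occurs. Passing through the sorts $0,1,2_\theta,3,0$, we can multiply
$g$ and $g'$ on the left by any element of $G_\theta$. If $G\ne G^+$, then
passing through $0,1,3,0$ multiplies them by $\tau$. Hence $(0;hg,hg')$ occurs
for every $h\in G$. Take $h=g^{-1}$. Since $f$ preserves $P_e=S$, we get
$g^{-1}g'=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Define $A=A(S)$ and $N$ as in Section~\ref{sec2}. By Lemma~\ref{homog}, it
remains to compute $N/A$ and to count the chains.

Let $\psi\in\Phi$ act on $W$ by
\[
(n,\varphi,v)^\psi=(\eps(\psi)n,\ \varphi\psi,\ v).
\]
This is a monotone bijection of sign $\eps(\psi)$. The action extends to the cuts
of $W$ and then, applied to all entries of a sequence, to an action on $L$ by
monotone bijections with the same signs. It takes the cut $k_t$ with index
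$(n,\varphi)$ to the cut $k_t$ with index $(\eps(\psi)n,\varphi\psi)$. Hence
\[
P_g^\psi=P_{g\bar\psi}\qquad(g\in G,\ \psi\in\Phi).
\]
By Lemma~\ref{colours}, $\psi^{-1}f\psi$ preserves $S$ for every $f\in A$. So
$\Phi$ acts by elements of $N$. Moreover, $\psi$ acts as an element of $A$ if and
only if $\bar\psi=e$. We obtain an embedding $G\to N/A$ under which $\eps$
corresponds to the sign.

To see that it is onto, let $f\in N$ and $x\in S$. By Lemma~\ref{sorts}, $f$
takes the active side of $x$ to the active side of a point of some $P_g$. Choose
$\psi$ with $\bar\psi=g$. Then $f\psi^{-1}$ takes the left side of $x$ to the left
side of a point of $S$, so it preserves the order. It permutes the orbits of $A$,
so it maps $S$ onto $S$. Thus $f\psi^{-1}\in A$, and $\out(A(S))\cong G$.

Finally, choose $2^\lambda$ admissible parameters $U$ with pairwise different
$\tr(U)$, and let $S_U$ be the resulting chains. If $A(S_{U'})\cong A(S_U)$,
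then by Proposition~\ref{recon}, $\tr(U')$ is the trace of a side of an
asymmetric point of $\ov{S_U}$. By Lemma~\ref{count}, for each $U$ this holds for
at most $\lambda$ of the chosen parameters $U'$. So the groups $A(S_U)$ fall into
$2^\lambda$ isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $(1)\Rightarrow(2)$, use Theorem~\ref{bound}(a) and take $C=S$. For
$(2)\Rightarrow(1)$, use Theorem~\ref{existence} with trivial $\eps$ and
$(\mu,\nu)=(\aleph_1,\aleph_0)$.
\end{proof}

We close by noting that the freeness of $\Phi$ served only to order $\Phi^+$. If
$\ker\eps$ is right-orderable, we may therefore take $\Phi=G$, and then
$\aut(A(S))\cong A(S)\rtimes G$.

\begin{thebibliography}{99}

\bibitem{BDG} V.\,V. Bludov, M. Droste and A.\,M.\,W. Glass, Automorphism groups
of totally ordered sets: a retrospective survey, \emph{Math. Slovaca} 61 (2011),
373--388.

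\bibitem{DGG} M. Droste, M. Giraudet and R. G\"obel, All groups are outer
automorphism groups of simple groups, \emph{J. London Math. Soc.} (2) 64 (2001),
565--575.

\bibitem{DS} M. Droste and S. Shelah, Outer automorphism groups of ordered
permutation groups, \emph{Forum Math.} 14 (2002), 605--621; arXiv:math/0010304.

\bibitem{GT} M. Giraudet and J.\,K. Truss, Recovering ordered structures from
quotients of their automorphism groups, \emph{J. Symbolic Logic} 68 (2003),
1189--1198.

\bibitem{G} A.\,M.\,W. Glass, \emph{Ordered Permutation Groups}, London Math.
Soc. Lecture Note Series 55, Cambridge University Press, 1981.

\bibitem{H1} W.\,C. Holland, The lattice-ordered group of automorphisms of an
ordered set, \emph{Michigan Math. J.} 10 (1963), 399--408.

\bibitem{H2} W.\,C. Holland, Outer automorphisms of ordered permutation groups,
\emph{Proc. Edinburgh Math. Soc.} 19 (1975), 331--344.

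\bibitem{Mc1} S.\,H. McCleary, The lattice-ordered group of automorphisms of an
$\alpha$-set, \emph{Pacific J. Math.} 49 (1973), 417--424.

\bibitem{Mc2} S.\,H. McCleary, Groups of homeomorphisms with manageable
automorphism groups, \emph{Comm. Algebra} 6 (1978), 497--528.

\bibitem{MR} S.\,H. McCleary and M. Rubin, Locally moving groups and the
reconstruction problem for chains and circles, arXiv:math/0510122.

\bibitem{Me} S.\,V. Medvedev, Some properties of the space $h(X,k)$,
\emph{Vestn. Yuzhno-Ural. Gos. Univ. Ser. Mat. Mekh. Fiz.} (2011), no.~5, 57--61.

\bibitem{So} R.\,M. Solovay, Real-valued measurable cardinals, in:
\emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part I, Amer. Math.
Soc., 1971, 397--428.

\end{thebibliography}
\end{document}
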